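\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Fixed point free good action without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D10, 20D15, 20D45}
\keywords{good action, Fitting height, fixed point free action, regular orbit}

\begin{abstract}
Ercan, G\"ulo\u{g}lu and Jabara bounded the Fitting height of a finite group $G$ which admits a good fixed point free action, with regular orbits, of a wreath-free nilpotent group of odd order. We give a short proof of their theorem by induction over the chief factors of $G$. It uses no towers, no invariant Hall subgroups and no quoted Hall-Higman type theorem, and it puts no restriction on the parity of $|G|$.
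\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act on a finite group $G$. When $G$ is solvable, $h(G)$ denotes its Fitting height. For $B\leq A$ we let $\ell(A:B)$ be the number of prime factors of $|A:B|$, repetitions included, and we put $\ell(A)=\ell(A:1)$.

It is conjectured that $h(G)\leq\ell(A)$ whenever $A$ is nilpotent and $C_G(A)=1$. Dade \cite{Dade} proved an exponential bound. For coprime action the conjectured bound is due to Berger \cite{Ber} when $A$ is nilpotent and has no section $C_q\wr C_q$, and to Turull \cite{Tur} under a regular orbit hypothesis. See \cite{GE} for a recent account.

Ercan, G\"ulo\u{g}lu and Jabara \cite{EGJ} weakened coprimeness as follows. They call the action \emph{good} if $H=[H,B]C_H(B)$ whenever $B\leq A$ and $H$ is a $B$-invariant subgroup of $G$. Recall also that $B$ \emph{acts with regular orbits} on $G$ if each $B$-invariant section $S$ of $G$ which is irreducible under $B$ contains an element $x$ with $C_B(x)=C_B(S)$. Our purpose is to give a simpler proof of their main result, \cite[Theorem 4.5]{EGJ}.

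\begin{thmintro}[Theorem \ref{main}]
Let $A$ be a nilpotent group of odd order with no section $C_q\wr C_q$ for any prime $q$. Assume that $A$ acts on $G$ in such a way that
\begin{itemize}
\item[(a)] $C_G(A)=1$;
\item[(b)] the action is good;
\item[(c)] all subgroups of $A$ act with regular orbits on $G$.
\end{itemize}
If $B\leq A$ and $\bigcap_{a\in A}[G,B]^a=1$, then $G$ is solvable and $h(G)\leq\ell(A:B)$.
\end{thmintro}

The choice $B=1$ gives the conjectured bound.

\begin{corintro}
For $A$ and $G$ as in the theorem, $h(G)\leq\ell(A)$.
\end{corintro}

The proof in \cite{EGJ} rests on invariant Hall subgroups, irreducible towers, the Fong-Swan theorem, two noncoprime Hall-Higman type theorems and a lemma of Espuelas on extraspecial groups. The same tools are used in the extension \cite{EG}. We keep $G$ and $A$ fixed and pass from one chief factor $V$ to a higher one. At each stage we look for an idempotent acting on $V$ whose $A$-conjugates are orthogonal and whose stabilizer is small. A short statement about permutation groups (Proposition \ref{orbit}) takes the place of Theorems 3.1 and 3.3 of \cite{EGJ}, and what we need about extraspecial groups is proved in Section 3. For $G$ of odd order the induction is complete after the first three steps of Theorem \ref{key}.

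The other four steps concern nonabelian $2$-groups. Theorem 4.5 of \cite{EGJ} is stated for all $G$, although the abstract of that paper, like \cite{EG}, assumes that $|G|$ is odd. Its proof ends by finding a fixed vector in a module for an extraspecial group, and for $2$-groups such a vector need not exist (Example \ref{sl23}). We obtain it from the fact that $A$ has no fixed points on the derived group of the $2$-group in question.

Several ideas come from earlier work. The induction on the auxiliary subgroup $B$, and the way regular orbits enter it, are taken from \cite{EGJ}, which follows Turull \cite{Tur}. Proposition \ref{good} is essentially in \cite{EGJ}. Proposition \ref{base} is a form of the Hall-Higman reduction, and the character estimate in Lemma \ref{count} is classical. Theorem \ref{HH} belongs to the circle of Berger's regular module theorems, and the passage from orthogonal sums to tensor products in its proof is his method \cite{BerV}. For coprime action, groups of even order are already covered by \cite{Ber,Tur}.

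Apart from textbook material we quote only the theorem of Belyaev and Hartley \cite{BH}: \emph{a finite group on which a nilpotent group acts fixed point freely is solvable}. It depends on the classification of finite simple groups, and we use it for nothing but the solvability of $G$.

All groups below are finite and modules are right modules. We write $A_x$ for the stabilizer of an object $x$, and $A_p$ for the Sylow $p$-subgroup of $A$ when $p$ is a prime. The module obtained from $V$ by extending scalars to $k$ is $V_k$, and $e_\theta$ is the central idempotent belonging to an irreducible character $\theta$.

\section{Good action and chief factors}

In this section $A$ is nilpotent, $G$ is solvable, and the action of $A$ on $G$ is good.

\begin{proposition}\label{good}
Let $B\leq A$ and let $H/N$ be a $B$-invariant section of $G$.
\begin{itemize}
\item[(1)] $C_{H/N}(B)=C_H(B)N/N$. In particular, if $C_G(A)=1$ then $A$ is fixed point free on every $A$-invariant section.
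\item[(2)] If $B$ and $H/N$ are $p$-groups, then $B$ centralizes $H/N$.
\end{itemize}
\end{proposition}

\begin{proof}
If $Y/N=C_{H/N}(B)$, then $Y=[Y,B]C_Y(B)\leq NC_H(B)$, which is (1). In (2) there is a normal series of $H/N$ whose factors are centralized by $B$. Applying (1) to each factor in turn gives $H=NC_H(B)$.
\end{proof}

\begin{proposition}\label{orbit}
Assume that all subgroups of $A$ act with regular orbits on $G$. Let $GA$ act on a set, and let $\Delta$ be a $G$-orbit. Then there is $\delta\in\Delta$ such that $C_G(A_\delta)$ is transitive on $\Delta$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and may assume that $G\neq1$ and that $A$ stabilizes $\Delta$. Choose $N\lhd G$ such that $\bar G=G/N$ is an irreducible $\F_rA$-module for a prime $r$, and let $\Sigma$ be the set of $N$-orbits in $\Delta$. If $|\Sigma|=1$, apply induction to $N$. Otherwise $\bar G$ is regular on $\Sigma$, because it is abelian and transitive and its kernel is $A$-invariant.

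We claim that $A_\Gamma$ centralizes $\bar G$ for some $\Gamma\in\Sigma$. This is clear if $A$ centralizes $\bar G$. If not, then $C_{\bar G}(O_{r'}(A))=1$, since $A_r$ centralizes $\bar G$. By Glauberman's lemma \cite[13.8, 13.9]{Is}, $O_{r'}(A)$ has exactly one fixed point in $\Sigma$, and so $A$ fixes that point. Hence $\Sigma\cong\bar G$ as $A$-sets, and the regular orbit hypothesis gives the claim.

Induction for the action of $NA_\Gamma$ on $\Gamma$ yields $\delta\in\Gamma$ such that $C_N(A_\delta)$ is transitive on $\Gamma$. As $A_\delta\leq A_\Gamma$, Proposition \ref{good} gives $G=NC_G(A_\delta)$. Thus $C_G(A_\delta)$ is transitive on $\Sigma$, and therefore on $\Delta$.
\end{proof}

\begin{definition}
A \emph{chief factor} will mean a chief factor $V$ of $GA$ lying in $G$. Its \emph{height} is $h(G/C_G(V))$. A subgroup $B$ of $A$ is \emph{locally trivial} on $V$ if it centralizes a nonzero $G$-submodule of $V$.
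\end{definition}

Since $GB$ is subnormal in $GA$, Clifford's theorem shows that $V$ is a completely reducible $GB$-module. So $B$ is locally trivial on $V$ as soon as it centralizes a nonzero quotient of this module.

\begin{definition}
Let $X\neq1$ be a quotient of $G$ by an $A$-invariant normal subgroup, and let $X=X_0>X_1>\dots>X_h=1$ be its lower nilpotent series, so that $h=h(X)$. A \emph{base} of $X$ is a minimal member of the set of subgroups $1\neq P\leq X_{h-1}$ which are normal in $XA$ and, in case $h\geq2$, satisfy $[P,X_{h-2}]=P$.
\end{definition}

Bases exist, because $X_{h-1}$ belongs to this set.

\begin{proposition}\label{base}
A base $P$ of $X$ is a $p$-group for some prime $p$, and it has a central subgroup $Z$ with the following properties.
\begin{itemize}
\item[(1)] $\bar P=P/Z$ is a chief factor of height $h-1$.
\item[(2)] If $B\leq A$ and $[P,B]\leq P_0<P$ with $P_0\lhd X$, then $B$ is locally trivial on $\bar P$.
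\item[(3)] If $h\geq2$, then every base of $X/C_X(\bar P)$ is a $p'$-group contained in the image of $C_X(Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $h=1$ take $Z=1$. Let $h\geq2$. As $P$ is nilpotent, minimality makes it a $p$-group. Choose a chief factor $P/Z$. By minimality again, $[Z,X_{h-2},\dots,X_{h-2}]=1$ for a long enough commutator. So $X_{h-2}$ induces a $p$-group on $Z$, that is, $L=O^p(X_{h-2})$ centralizes $Z$. Since $P\leq X_{h-1}\leq L$, we get $Z\leq Z(P)$. Also $P=[P,L]$, because the $p$-group $X_{h-2}/L$ acts nilpotently on $P/[P,L]$.

The nilpotent normal subgroup $X_{h-1}$ centralizes $\bar P$ and $X_{h-2}$ does not, whence (1). In (2), the equality $P=P_0Z$ would give $P=[P,L]\leq P_0$. So $P/P_0Z$ is a nonzero quotient of $\bar P$ centralized by $B$. Finally, every base of $Y=X/C_X(\bar P)$ lies in the image of $X_{h-2}$. This image is nilpotent and $O_p(Y)=1$, so it is a $p'$-group and equals the image of $L$.
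\end{proof}

\section{A Hall-Higman type theorem}

In this section $E$ is a $p$-group with a faithful irreducible character $\theta$, and $W=E/Z(E)$ is elementary abelian, possibly trivial. Commutation makes $W$ a nondegenerate symplectic space over $\F_p$, and $\theta(1)^2=|W|$. A $p'$-group $C$ acts faithfully on $E$ and centralizes $Z(E)$. Thus $C$ fixes $\theta$ and acts faithfully on $W$ by isometries. We let $k$ be an algebraically closed field whose characteristic does not divide $|E||C|$, so that ordinary character theory applies to $kEC$-modules.

The algebra $R=kEe_\theta$ is a full matrix algebra, with a basis given by coset representatives of $Z(E)$ in $E$. The preimage in $E$ of a nondegenerate subspace $W_1$ is a group of the same kind as $E$. It spans a matrix subalgebra $R(W_1)$ of degree $|W_1|^{1/2}$. If $W=W_1\perp W_2$, then $R=R(W_1)\otimes R(W_2)$.

\begin{lemma}\label{eigen}
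Let an isometry of a nondegenerate symplectic space $W_0$ over $\F_p$ have an eigenvalue $\xi\in\overline{\F}_p$ of odd order $n>1$ and multiplicity $\mu$. Let $m\geq1$ be least with $p^m\equiv\pm1\pmod n$. Then $\dim W_0\geq2m\mu$. Moreover $p^m\geq n$, unless $p=2$ and $n=2^m+1$.
\end{lemma}

\begin{proof}
The $2m$ distinct elements $\xi^{\pm p^i}$, $0\leq i<m$, are eigenvalues of the same multiplicity. Also $p^m\geq n-1$, and $n-1$ is even.
\end{proof}

\begin{lemma}\label{count}
Suppose that $|[W,c]|\geq|C|^2$ for all $1\neq c\in C$. If $M\neq0$ is a $kEC$-module with $M=Me_\theta$, then $C_M(C)\neq0$.
\end{lemma}

\begin{proof}
By coprimeness $\theta$ extends to a character $\hat\theta$ of $EC$, and $M$ affords $\chi=\hat\theta\psi$ for a character $\psi$ of $C$ \cite[8.16, 6.17]{Is}. Now $|\hat\theta(c)|^2$ is the trace of conjugation by $c$ on the matrix algebra of $\hat\theta$. This conjugation permutes the basis described above up to roots of unity. So for $c\neq1$,
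\[
|\hat\theta(c)|^2\leq|C_W(c)|=\theta(1)^2/|[W,c]|\leq\theta(1)^2/|C|^2 .
\]
Hence $|\chi(c)|\leq\chi(1)/|C|$ for $c\neq 1$, and $\sum_{c\in C}\chi(c)\neq0$.
\end{proof}

\begin{theorem}\label{HH}
Suppose that $p$ is odd, and that $C$ is nilpotent of odd order with no section $C_q\wr C_q$ for any prime $q$. Then $R$ contains an idempotent $e\neq0$ such that $ee^c=0$ for all $1\neq c\in C$.
\end{theorem}

\begin{proof}
We use induction on $|W|$, and may assume that $C\neq1$. If $W=W_1\perp W_2$ with nonzero $C$-invariant summands, induction gives $e_i\in R(W_i)$ for the group $C/C_C(W_i)$, and we take $e=e_1e_2$. So assume that there is no such decomposition. Then $C_W(N)=0$ whenever $1\neq N\unlhd C$.

Let $C$ be cyclic. The eigenvalues of a generator have order $|C|$, so Lemma \ref{eigen} gives $|[W,c]|=|W|\geq|C|^2$ for $c\neq1$. Let $M$ afford an extension of $\theta$ to $EC$. Applying Lemma \ref{count} to the twists of $M$ by the linear characters of $C$, we see that $M$ has a regular $kC$-summand. Take a basis of this summand permuted by $C$. Let $e\in\operatorname{End}_k(M)=R$ be the projection onto one basis vector, along the others and a $C$-invariant complement. This $e$ is as required.

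Let $C$ be noncyclic. It has a normal subgroup $N\cong C_q\times C_q$ for some prime $q$ \cite[III.7.5]{Hup}. The space $W$ is the orthogonal sum of the nonzero spaces $C_W(N_0)$, where $N_0<N$ has order $q$. There are at least two of these, and $C$ permutes them transitively. The group $H=C_C(N)$ normalizes each of them and has index at most $q$. Hence $|C:H|=q$ and
\[
W=W_1\perp\dots\perp W_q,
\]
with $C/H$ permuting the summands regularly. Put $H_i=C_H(W_i)$, so that $\bigcap_iH_i=1$. Induction gives an idempotent $e_1\in R(W_1)$ for $H/H_1$. Let $\mathcal E_i$ be the set of $C$-conjugates of $e_1$ in $R(W_i)$. Its members are orthogonal, and $H/H_i$ permutes them regularly.

The products $e_1e_2\cdots e_q$ with $e_i\in\mathcal E_i$ for $i\geq 2$, and their conjugates, are orthogonal nonzero idempotents, none of which is fixed by a nontrivial element of $H$. Fix one such product. It serves as $e$ unless it is fixed by some $t\in C\setminus H$, and in that case $t^q=1$. Then
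\[
H_2\cap\dots\cap H_q=1 .
\]
Indeed, an element $x$ of prime order $u$ in this intersection acts only on $W_1$, so $\langle x,t\rangle\cong C_u\wr C_q$. This group is not nilpotent if $u\neq q$, and is excluded by hypothesis if $u=q$.

The members of $\mathcal E_1$ have equal rank in $R(W_1)$. Their number is divisible by $q$, whereas the degree of $R(W_1)$ is a power of $p$. So $e_0=1-\sum_{f\in\mathcal E_1}f$ is a nonzero idempotent. Take $e=e_0e_2\cdots e_q$. If $1\neq c\in H$, then $e_ie_i^c=0$ for some $i\geq2$. If $c\notin H$, then $e^c$ has a factor in $\mathcal E_1$, and $e_0$ annihilates it. In both cases $ee^c=0$.
\end{proof}

\begin{example}\label{sl23}
Theorem \ref{HH} fails for $p=2$. The group $EC=SL(2,3)$, with $E=Q_8$ and $|C|=3$, has a faithful complex module of dimension $2$ on which $C$ fixes no nonzero vector.
\end{example}

\section{Fixed point free action}

From now on $A$ is nilpotent of odd order with no section $C_q\wr C_q$, and its action on $G$ satisfies (a), (b) and (c) of the introduction. By \cite{BH}, $G$ is solvable. We call an idempotent \emph{separated} if its distinct $A$-conjugates are orthogonal.

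\begin{theorem}\label{key}
If $B\leq A$ is locally trivial on a chief factor $V$ of height $h$, then $\ell(A:B)>h$.
\end{theorem}

\noindent\textit{Proof.} We argue by induction on $h$. By Proposition \ref{good} we have $C_V(A)=0$. So $B\neq A$, which settles the case $h=0$.

Let $h\geq1$. Let $V$ be an $r$-group, and put $k=\overline{\F}_r$ and $X=G/C_G(V)$. Take a base $P$ of $X$, with $p$, $Z$ and $\bar P$ as in Proposition \ref{base}. Since $V$ is an irreducible $XA$-module on which $X$ is faithful, $p\neq r$ and $C_V(P)=0$. By Proposition \ref{good}, $A_p$ centralizes $P$ and $A_r$ centralizes $V$. So $A_r$ centralizes $X$ as well. Hence, for every irreducible constituent $\theta$ of $P$ on $V_k$, Section 3 applies to $E=P/\ker\theta$ and the group $A_\theta/C_{A_\theta}(E)$.

\step{(1) If $e\in kP$ is a separated idempotent, then $A_e$ fixes no nonzero vector of $V_ke$.}

\begin{proof}
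Let $v$ be such a vector, and let $a$ run over a right transversal of $A_e$ in $A$. The vectors $va$ lie in the independent subspaces $V_ke^a$, so their sum is a nonzero vector fixed by $A$.
\end{proof}

\step{(2) Assume that $P$ is abelian or $p$ is odd, and let $U\neq0$ be a $G$-submodule of $V$. Then there are an irreducible character $\theta\neq1$ of $P$ and a separated idempotent $e\in kPe_\theta$ with $U_ke\neq0$ and $\ell(A:A_e)\geq h$.}

\begin{proof}
By Proposition \ref{orbit}, there is an irreducible constituent $\theta$ of $P$ on $U_k$ such that $C_G(A_\theta)$ is transitive on the $G$-orbit of $\theta$. Put $D=C_{A_\theta}(P/\ker\theta)$. Conjugating the inclusion $[P,D]\leq\ker\theta$ by the elements of $C_G(A_\theta)$, we get
\[
[P,D]\leq\bigcap_{g\in G}\ker\theta^g<P .
\]
By Proposition \ref{base}, $D$ is locally trivial on $\bar P$, so $\ell(A:D)\geq h$ by induction.

If $P$ is abelian, then $D=A_\theta$ and we take $e=e_\theta$. Otherwise Theorem \ref{HH} gives a nonzero idempotent $e\in kPe_\theta$ with $ee^a=0$ for $a\in A_\theta\setminus D$. The same equation holds for $a\notin A_\theta$, and $D$ centralizes $kPe_\theta$. So $e$ is separated and $A_e=D$. Finally $U_ke\neq0$ because $\theta$ occurs in $U_k$.
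\end{proof}

Now fix a nonzero $G$-submodule $U$ of $V$ centralized by $B$.

\step{(3) The theorem holds if $P$ is abelian or $p$ is odd.}

\begin{proof}
Take $e$ as in (2). For $b\in B$ we have $U_ke^b=(U_ke)b=U_ke\neq0$, so $e^b=e$. Thus $B\leq A_e$, and $B\neq A_e$ by (1).
\end{proof}

It remains to treat a nonabelian $2$-group $P$. Then $h\geq2$, and we assume for a contradiction that $\ell(A:B)\leq h$.

Let $\theta$ be an irreducible constituent of $P$ on $U_k$. The group $P'$ is central and elementary abelian, and $C_V(P')=0$. So
\[
\theta([x,y])=(-1)^{\beta(x,y)}\theta(1)
\]
defines a nonzero alternating form $\beta$ on $\bar P$. Put $W=\bar P/\Rad\beta$, which is $E/Z(E)$ for $E=P/\ker\theta$, and put $C=A_\beta$. As $[P,B]$ is trivial on $U$, the group $B$ centralizes $E$ and $W$, and $B\leq A_\theta\leq C$.

Let $S$ be a base of $G/C_G(\bar P)$, and put $K=\overline{\F}_2$. By Proposition \ref{base}(3), $S$ has odd order and preserves $\beta$ and its $G$-conjugates. So (1) and (2) are available for the chief factor $\bar P$. Apply (2) to a $G$-invariant complement of $\bigcap_{g\in G}\Rad\beta^g$ in $\bar P$. After replacing $\theta$ by a $G$-conjugate, we obtain an irreducible character $\eta\neq1$ of $S$ and a separated idempotent $f\in KSe_\eta$ with
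\[
W_Kf\neq0\qquad\text{and}\qquad\ell(A:A_f)\geq h-1 .
\]
Let $\cF$ be the set of $A$-conjugates $f'$ of $f$ with $W_Kf'\neq0$. It is permuted by $C$. Put $n=|C:B|$.

\step{(4) We have $B=C_C(W)$, and there is a prime $s$ with $|A_{f'}:B|=s$ for all $f'\in\cF$. If $c\in C\setminus B$ fixes $f'\in\cF$, then $c$ fixes no nonzero vector of $W_Kf'$.}

\begin{proof}
As in (3), $C_C(W)\leq A_{f'}$. If $A_{f'}\leq C$, then by (1) and Maschke's theorem $A_{f'}$ fixes no nonzero vector in the quotient $W_Kf'$ of $\bar P_Kf'$. Hence $B\leq C_C(W)<A_{f'}$. Since $\ell(A:B)\leq h$ and $\ell(A:A_{f'})\geq h-1$, it follows that $B=C_C(W)$ and that $|A_{f'}:B|=|A_f|/|B|$ is prime. For the last assertion note that $A_{f'}=\langle B,c\rangle\leq C$.
\end{proof}

\step{(5) Either $|\cF|\geq n$, or $A_f\leq C$ and $|\cF|\geq2n/s$.}

\begin{proof}
By (4), each $C$-orbit in $\cF$ has length $n$ or $n/s$. If $A_f\not\leq C$, then the orbit of $f$ has length $n$. So let $A_f\leq C$. We have to find a second orbit.

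The sum of the distinct $A$-conjugates of $\beta$ arises from an $A$-invariant homomorphism $P'\to\F_2$. As $C_{P'}(A)=1$ and $|A|$ is odd, this sum is zero. Now $\bar P_Kf$ is not contained in the radical of $\beta$. Hence it is not contained in the radical of $\beta^a$ for some $a\in A\setminus C$. This means that $f^{a^{-1}}\in\cF$. Since $a^{-1}\notin A_fC=C$, this idempotent is not $C$-conjugate to $f$.
\end{proof}

\step{(6) For every $c\in C\setminus B$ we have $|[W,c]|\geq n^2$.}

\begin{proof}
Nontrivial orbits of $\langle c\rangle$ have length at least $3$. This gives the following observation.
\begin{itemize}
\item[$(*)$] If $c$ permutes $t$ independent nonzero subspaces with sum $T$, and fixes no nonzero vector in any of them which it normalizes, then $\dim[T,c]\geq2t/3$.
\end{itemize}

Let $J$ be the sum of the homogeneous $S$-components of $W_K$ whose types are $A$-conjugate to $\eta$. No two of these types are dual. Indeed, if $\eta^a=\bar\eta$, then $a^2$, and hence $a$, fixes $\eta$, whereas a group of odd order has no nontrivial real irreducible character. So $J$ is totally isotropic. It contains the $C$-submodule $I=\bigoplus_{f'\in\cF}W_Kf'$. Thus $I\leq I^\perp$ and $W_K/I^\perp\cong I^*$, and (4) and $(*)$ give
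\[
\dim[W,c]\geq2\dim[I,c]\geq4|\cF|/3 .
\]
Note that $2^{2x/3}\geq x$ for all integers $x\geq1$. So we are done if $|\cF|\geq n$. By (5) we may therefore assume that $A_f\leq C$, $n=sj$ and $|\cF|\geq2j$. If $j\geq s$, then $|[W,c]|\geq2^{8j/3}\geq j^4\geq n^2$.

Let $j<s$. Then $A_f/B$ is the Sylow $s$-subgroup of $C/B$. It is therefore central, and it fixes every member of $\cF$. Let $d$ generate it, and let $\xi$ be an eigenvalue of $d$ on $W_Kf$. By (4), $\xi$ has order $s$. Apply $(*)$ to the $\xi$-eigenspaces of $d$ in the $j$ spaces $W_Kf^x$, $x\in C$. We find that $\xi$ has multiplicity $\mu\geq2j/3$ on the nondegenerate space $[W,c]$. By Lemma \ref{eigen},
\[
\dim[W,c]\geq2m\mu,\qquad\text{where } 2^m\geq s-1 .
\]
If $\mu\geq2$, then $|[W,c]|\geq(s-1)^4\geq n^2$, because $j\leq s-2$. If $\mu=1$, then $j=1$ and $n=s$. As $\dim[W,c]$ is even, the assertion can then fail only when
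\[
s=2^m+1\qquad\text{and}\qquad\dim[W,c]=2m .
\]

In this last case $[W,c]=[W,d]$, and $[W,d]_K$ is the sum of one eigenline of $d$ for each of the eigenvalues $\xi^{2^i}$. The subspace $I\leq[W,d]_K$ has dimension at least $|\cF|\geq2$. So $J$ contains the eigenlines of $\xi$ and of some $\xi^{2^i}\neq\xi$.

Let $\sigma$ be the Frobenius map of $W_K=W\otimes K$. It carries the eigenline of $\zeta$ to that of $\zeta^2$. It also permutes the homogeneous $S$-components, compatibly with the action of $A$ on their types. So $J\sigma^i$ either equals $J$ or meets it trivially. Both contain the eigenline of $\xi^{2^i}$, whence $J\sigma^i=J$. But $(\mathbb Z/s\mathbb Z)^\times$ is a cyclic $2$-group, so some power of $2^i$ is congruent to $-1$ modulo $s$. Hence $J$ contains the eigenlines of both $\xi$ and $\xi^{-1}$. These are not orthogonal, although $J$ is totally isotropic, a contradiction.
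\end{proof}

\step{(7) The final contradiction.}

\begin{proof}
By (4), $B=C_{A_\theta}(E)\unlhd A_\theta$. So the space $M$ of $B$-fixed vectors in $V_ke_\theta$ is a module for $E\rtimes(A_\theta/B)$. It contains $U_ke_\theta\neq0$. Since $|A_\theta:B|\leq n$, step (6) and Lemma \ref{count} show that $A_\theta$ fixes a nonzero vector of $M$. This contradicts (1) for $e=e_\theta$, and Theorem \ref{key} is proved.
\end{proof}

\begin{theorem}\label{main}
If $B\leq A$ and $\bigcap_{a\in A}[G,B]^a=1$, then $h(G)\leq\ell(A:B)$.
\end{theorem}

\begin{proof}
We may assume that $G\neq1$. Let $P$ be a base of $G$. Being nontrivial and $A$-invariant, $P$ is not contained in $[G,B]$. Apply Proposition \ref{base} with $P_0=P\cap[G,B]$. It shows that $B$ is locally trivial on the chief factor $\bar P$, which has height $h(G)-1$. Theorem \ref{key} now gives $\ell(A:B)\geq h(G)$.
\end{proof}

\end{document}
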